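\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\cost}{\mathsf{cost}}

\begin{document}

\title{Quasi-popular Matchings by Direct Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $G=(A\cup B,E)$ be a bipartite graph with edge costs and strict preferences on both
sides. A matching is \emph{popular} if no rival matching gets more votes than it does, and
\emph{quasi-popular} if no rival gets more than twice as many. Faenza and Kavitha proved that
one can find in polynomial time a quasi-popular matching that costs no more than any popular
matching, and even no more than any popular fractional matching.

We give a short proof of this theorem in its stronger form. We apply the interval rounding of
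Teo--Sethuraman and Huang--Kavitha directly to an arbitrary popular fractional matching. One
count then shows that a rounded matching $M$ gets at least $|N\setminus M|$ votes against any
matching $N$, while $N$ gets at most $2|N\setminus M|$. The proof needs no auxiliary graph, no
dominant matchings, and no integrality or half-integrality theorem for popular matchings.
\end{abstract}

\section{Introduction}\label{intro}

A \emph{marriage instance} is a bipartite graph $G=(A\cup B,E)$ together with a strict
ranking, at each vertex, of the neighbors of that vertex. We write $V=A\cup B$, $n=|V|$ and
$m=|E|$. Given a function $\cost:E\to\mathbb{R}$, we look for a matching of low total cost that
the vertices would not vote to replace.

\smallskip

\noindent{\bf Popularity.}
A vertex compares two matchings by comparing its partners in them, and it prefers any neighbor
to having no partner. Let $\phi(M,N)$ count the vertices that prefer $M$ to $N$.

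\begin{definition}
A matching $M$ is \emph{popular} if $\phi(N,M)\le\phi(M,N)$ for every matching $N$.
\end{definition}

Every marriage instance has a popular matching, since it has a stable matching~\cite{GS62} and
stable matchings are popular~\cite{Gar75}. Let $\opt$ denote the least cost of a popular
matching. Computing $\opt$ is NP-hard, and so is approximating it within any
factor~\cite{FKPZ19}.

\smallskip

\noindent{\bf Relaxing Popularity.}
The \emph{unpopularity factor} of $M$, due to McCutchen~\cite{McC08}, is the largest ratio
$\phi(N,M)/\phi(M,N)$ over matchings $N\ne M$. Faenza and Kavitha~\cite{FK22} got around the
hardness result by allowing this factor to be as large as~2.

\begin{definition}
A matching $M$ is \emph{quasi-popular} if $\phi(N,M)\le 2\,\phi(M,N)$ for every matching $N$.
\end{definition}

\subsection{Our Results and Techniques}

Popularity extends to fractional matchings (see Section~\ref{prelims}). Let $\opt^*$ be the
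least cost of a popular fractional matching, so that $\opt^*\le\opt$. We give a new proof of
the main theorem of~\cite{FK22} (Theorem~2 there), in the stronger form obtained in
Section~4.2 of that paper.

\begin{theorem}[Faenza and Kavitha]\label{thm:main}
There is a polynomial time algorithm that takes a marriage instance $G=(A\cup B,E)$ and a
function $\cost:E\to\mathbb{R}$, and returns a quasi-popular matching $M$ with
$\cost(M)\le\opt^*\le\opt$.
\end{theorem}

A vertex that prefers $N$ to $M$ is an endpoint of an edge of $N\setminus M$. Hence
$\phi(N,M)\le 2|N\setminus M|$, and $M$ is quasi-popular as soon as
\begin{equation}\label{eq:goal}
\phi(M,N)\ \ge\ |N\setminus M|\qquad\text{for every matching } N.
\end{equation}
Theorem~\ref{thm:main} will follow from a constructive proof of the next statement.

\begin{theorem}\label{thm:decomp}
Every popular fractional matching in $G$ is a convex combination of $O(m+n)$ matchings $M$ that
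satisfy~\eqref{eq:goal}.
\end{theorem}

In the proof, each vertex lays out its edges in order of preference along an interval of
length~1, and a dual solution tells us where to put this interval on the real line. For a
parameter $t$, the vertices of $A$ pick the edge at a point of $t+\mathbb{Z}$, and the vertices
of $B$ pick the edge at a point of $-t+\mathbb{Z}$. The points of two adjacent vertices thus
add up to an integer. Each edge of $N\setminus M$ gives a strict inequality between integers,
and so gains one vote for $M$.

\subsection{Background and Related Results}

\noindent\emph{The Earlier Proofs.}
There are two proofs in~\cite{FK22}, and we know of no others. The first gives the bound
$\opt$. It computes the subgraph of popular edges~\cite{CK18}, uses its components to enlarge
$G$, and optimizes over a special class of dominant matchings in the larger graph. It relies on
an integrality theorem of Huang and Kavitha~\cite{HK21} and on a case analysis of alternating
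paths.

The second proof gives the bound $\opt^*$ and is the closest to ours. It starts from the
half-integrality of the popular fractional matching polytope, and from a further fact taken
from the proof of that theorem in~\cite{HK21}: an optimal solution can be chosen with no
half-matched vertex. It then adds vertices to make this solution perfect, and splits it into
two popular matchings of the larger graph by a case analysis on an integral dual solution.
Finally it turns their certificates of popularity into certificates of quasi-popularity
in~$G$. That popular fractional matchings are convex combinations of quasi-popular matchings is
already implicit in this argument.

\smallskip

\noindent\emph{What We Borrow.}
The linear program is that of Kavitha, Mestre and Nasre~\cite{KMN11}, in the two-sided form
of~\cite{Kav16}, and the plan of decomposing its optimum comes from~\cite{FK22}. Rounding by
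intervals sorted by preference was introduced by Teo and Sethuraman~\cite{TS98} for stable
matchings. Huang and Kavitha~\cite{HK21} observed the tightness in Lemma~\ref{lem:witness}
below, and rearranged the intervals according to the dual solution in instances with a perfect
stable matching; see also~\cite{Kav18}. Read modulo~1, our rounding is essentially theirs. The
integer levels in our count play the role of the $\{0,\pm2\}$-valued certificate
in~\cite[Section~4.2]{FK22}.

Our contribution is to run this rounding in $G$ itself, on a solution that need be neither
perfect nor half-integral, and to analyze it by the single count~\eqref{eq:goal}. Once the
intervals are placed on the line, the part that stands for being unmatched is centered at the
origin. This observation replaces both the half-integrality theorem and the larger graph.

\smallskip

\noindent\emph{Other Results.}
The paper~\cite{FK22} also contains hardness results and polyhedral results, among them a
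compact extended formulation of an integral polytope lying between the popular and
quasi-popular matching polytopes. We neither use nor reprove these. A different relaxation of
popularity, over which costs can be minimized exactly, is studied in~\cite{Kav22}.

\section{Preliminaries}\label{prelims}

This section recalls the linear program of~\cite{KMN11,Kav16} and proves what we need about it.

Give each vertex $u$ a \emph{loop} $\ell_u$, which stands for leaving $u$ unmatched. We regard
$\ell_u$ as an edge with the single endpoint $u$. Let $\tilde E$ be $E$ together with the
loops, and let $\delta(u)$ be the set of edges of $\tilde E$ at $u$. The ranking of $u$ is a
strict order $\prec_u$ on $\delta(u)$, in which $\ell_u$ is the worst element. A matching $M$
is always a subset of $E$. Adding the loops of its unmatched vertices gives a set
$\tilde M\subseteq\tilde E$ that partitions $V$, and $M(u)$ denotes the edge of $\tilde M$
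at~$u$.

\smallskip

\noindent{\bf Popular Fractional Matchings.}
A \emph{fractional matching} is a vector $x\in\mathbb{R}^{\tilde E}$ with
\begin{equation}\label{eq:frac}
x\ge 0\qquad\text{and}\qquad\sum_{e\in\delta(u)}x_e=1\quad\forall u\in V.
\end{equation}
Its cost is $\cost(x)=\sum_{e\in E}\cost(e)\,x_e$. For $e\in\tilde E$ and an endpoint $u$ of
$e$, put
\[
\vote_u(e,x)=\sum_{f\prec_u e}x_f-\sum_{f\succ_u e}x_f
\qquad\text{and}\qquad
\wt_x(e)=\sum_{u\in e}\vote_u(e,x),
\]
where $f$ ranges over $\delta(u)$. We call $x$ \emph{popular} if
$\wt_x(\tilde N)=\sum_{e\in\tilde N}\wt_x(e)\le0$ for every matching $N$. We identify a
matching $M$ with the incidence vector $x$ of $\tilde M$. In that case
$\wt_x(\tilde N)=\phi(N,M)-\phi(M,N)$, so the two notions of popularity agree, and
$\opt^*\le\opt$.

\smallskip

\noindent{\bf Witnesses.}
A \emph{witness} of a fractional matching $x$ is a vector $\alpha\in\mathbb{R}^V$ with
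\begin{align}
\sum_{u\in e}\alpha_u\ &\ge\ \wt_x(e)\qquad\forall e\in\tilde E,\label{eq:cover}\\
\sum_{u\in V}\alpha_u\ &=\ 0.\label{eq:zero}
\end{align}
Witnesses come from Egerv\'ary's theorem~\cite[Chapter~17]{Sch03}: in a bipartite graph with
real edge weights $w$, the maximum weight of a matching equals the minimum of $\sum_u y_u$ over
all $y\ge0$ with $y_a+y_b\ge w(a,b)$ on every edge. (Edges of negative weight affect neither
side.)

\begin{lemma}[\cite{KMN11,Kav16,HK21}]\label{lem:witness}
A fractional matching $x$ is popular if and only if it has a witness. Every witness satisfies
\eqref{eq:cover} with equality whenever $x_e>0$.
\end{lemma}

\begin{proof}
Let $\lambda_u=\wt_x(\ell_u)$ and $w(a,b)=\wt_x(a,b)-\lambda_a-\lambda_b$, so that
$\wt_x(\tilde N)=w(N)+\sum_u\lambda_u$. Egerv\'ary's theorem, with $\alpha=y+\lambda$, gives
\[
\max_N\ \wt_x(\tilde N)\ =\ \min\Big\{\sum_{u\in V}\alpha_u:\ \alpha\text{ satisfies
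\eqref{eq:cover}}\Big\}.
\]
At each vertex $u$ we have $\sum_{e\in\delta(u)}x_e\,\vote_u(e,x)=0$, because every product
$x_ex_f$ with $e\ne f$ occurs once with each sign. Hence, for every $\alpha$,
\[
\sum_{e\in\tilde E}x_e\Big(\sum_{u\in e}\alpha_u-\wt_x(e)\Big)\ =\ \sum_{u\in V}\alpha_u .
\]
Under \eqref{eq:cover}, all terms on the left are nonnegative. So the minimum above is at
least~0, and $x$ is popular exactly when it equals~0. If $\alpha$ is a witness, then every term
on the left vanishes. \qed
\end{proof}

\section{Our Algorithm}\label{sec:algo}

We first describe the rounding, and deduce both theorems from two lemmas about it. The lemmas
are proved in Section~\ref{sec:lemmas}.

\subsection{Rounding a Popular Fractional Matching}\label{sec:rounding}

Fix a popular fractional matching $x$ and any witness $\alpha$ of it. For each vertex $u$, let
$X_u\subseteq\mathbb{R}$ be the closed interval of length~1 with midpoint $-\alpha_u/2$. Divide
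$X_u$ into consecutive closed intervals $X_u(e)$ of length $x_e$, one for each $e\in\delta(u)$,
going from the worst edge of $u$ on the left to the best on the right. These are the
\emph{cells} of $u$. If $x_e=0$, the cell is a single point.

Let $c_u(e)$ be the midpoint of $X_u(e)$. The length of $X_u$ to the left of this cell, minus
the length to its right, is $\vote_u(e,x)$. Hence $c_u(e)=(\vote_u(e,x)-\alpha_u)/2$, and
\eqref{eq:cover} and Lemma~\ref{lem:witness} become
\begin{equation}\label{eq:mid}
\sum_{u\in e}c_u(e)\ \le\ 0\quad\text{for every } e\in\tilde E,
\qquad\text{with equality if } x_e>0.
\end{equation}
This is all that we use about popularity from here on.

\paragraph{\bf The Matching $M_t$.}
For $t\in(-\frac12,\frac12)$, let $L_u=t+\mathbb{Z}$ if $u\in A$, and $L_u=-t+\mathbb{Z}$ if
$u\in B$. Call $t$ \emph{generic} if, for every $u$, no endpoint of a cell of $u$ belongs
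to~$L_u$. Each endpoint rules out at most one value of $t$. So the generic values form $O(m+n)$
disjoint open intervals of total length~1, which we call \emph{pieces}.

Let $t$ be generic. Then $X_u$ contains exactly one point $p_u$ of $L_u$. This point lies in
exactly one cell $X_u(e)$, and in its interior, so $x_e>0$. We say that $u$ \emph{picks} $e$.
Let $M_t$ be the set of picked edges other than loops. It is constant on each piece, since no
point of $L_u$ crosses an endpoint of a cell of $u$ as $t$ moves within a piece.

\begin{lemma}\label{lem:matching}
Let $t$ be generic. If one endpoint of $(a,b)\in E$ picks this edge, then so does the other,
and $p_a+p_b=0$. Thus $M_t$ is a matching, and each vertex $u$ picks $M_t(u)$.
\end{lemma}

\begin{lemma}\label{lem:votes}
Let $t$ be generic. Then $\phi(M_t,N)\ge|N\setminus M_t|$ for every matching $N$.
\end{lemma}

By Lemma~\ref{lem:matching}, an edge $e=(a,b)$ belongs to $M_t$ exactly when $t+\mathbb{Z}$
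meets $X_a(e)$, an interval of length $x_e\le1$. For $t$ uniform in $(-\frac12,\frac12)$, this
happens with probability $x_e$. So $x$ is the average of the matchings $M_t$, one from each
piece, weighted by the lengths of the pieces. (The loop coordinates agree
by~\eqref{eq:frac}.) Together with Lemma~\ref{lem:votes}, this proves
Theorem~\ref{thm:decomp}.

\paragraph{\bf The Algorithm.}
Since $\wt_x(e)$ is linear in $x$, constraints \eqref{eq:frac}--\eqref{eq:zero} are linear in
$(x,\alpha)$.
\begin{enumerate}
\item Find $(x,\alpha)$ minimizing $\cost(x)$ subject to \eqref{eq:frac}--\eqref{eq:zero}.
\item Compute the cells and the pieces, and compute $M_t$ at the midpoint $t$ of each piece.
\item Return the cheapest of these matchings.
\end{enumerate}

By Lemma~\ref{lem:witness}, the linear program has optimal value $\opt^*$; it is feasible
because $G$ has a popular matching. Since $x$ is a convex combination of the matchings of
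Step~2, the cheapest of them costs at most $\opt^*$. It satisfies~\eqref{eq:goal}, so it is
quasi-popular.

The linear program has $O(m+n)$ variables and constraints. With the usual convention that input
numbers are rational, an optimal solution of polynomial bit size can be found in polynomial
time. Steps~2 and~3 sort $O(m+n)$ numbers and evaluate $O(m+n)$ matchings. This proves
Theorem~\ref{thm:main}.

\subsection{Proofs of the Two Lemmas}\label{sec:lemmas}

\begin{proof}[of Lemma~\ref{lem:matching}]
Suppose $a$ picks $e=(a,b)$; the other case is symmetric. Then $x_e>0$, so $c_b(e)=-c_a(e)$
by~\eqref{eq:mid}. The two cells of $e$ have the same length, hence $X_b(e)=-X_a(e)$. Since
also $L_b=-L_a$, the point $-p_a$ lies in $L_b\cap X_b(e)$. Therefore $p_b=-p_a$, and $b$
picks~$e$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:votes}]
Write $M=M_t$. Let the \emph{level} $k_u$ of a vertex $u$ be the integer nearest to $p_u$. As
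$|t|<\frac12$, we have $p_a=k_a+t$ for $a\in A$ and $p_b=k_b-t$ for $b\in B$. Thus
$k_a+k_b=p_a+p_b$ for all $a\in A$ and $b\in B$.

The levels sum to zero on every edge of $\tilde M$. For an edge of $M$, this is
Lemma~\ref{lem:matching}. If $u$ picks its loop, then $X_u(\ell_u)$ has midpoint~0
by~\eqref{eq:mid} and length at most~1, so $|p_u|<\frac12$ and $k_u=0$. It follows that
$\sum_{u\in V}k_u=0$.

Now let $r_u=1$ if $u$ prefers $M$ to $N$, and $r_u=0$ otherwise. Since $\tilde N$
partitions~$V$,
\begin{equation}\label{eq:count}
\phi(M,N)\ =\ \sum_{u\in V}r_u\ =\ \sum_{e\in\tilde N}\ \sum_{u\in e}(r_u-k_u).
\end{equation}
An edge of $\tilde N\cap\tilde M$ contributes~0 to this sum. Consider
$e\in\tilde N\setminus\tilde M$. We claim that each endpoint $u$ of $e$ satisfies
\[
p_u\ <\ c_u(e)+r_u .
\]
If $r_u=0$, then $u$ prefers $e$ to $M(u)$, so the cell $X_u(e)$ lies to the right of $p_u$. If
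$r_u=1$, the claim holds because $p_u$ is an interior point of the unit interval $X_u$, which
contains $c_u(e)$. Summing over the endpoints of $e$ and using~\eqref{eq:mid}, we get
$\sum_{u\in e}p_u<\sum_{u\in e}r_u$.
\begin{itemize}
\item If $e=\ell_u$, this says $p_u<r_u$. Rounding to the nearest integer gives $k_u\le r_u$,
so $e$ contributes at least~0 to~\eqref{eq:count}.
\item If $e=(a,b)\in N\setminus M$, it says $k_a+k_b<r_a+r_b$. Both sides are integers, so $e$
contributes at least~1 to~\eqref{eq:count}.
\end{itemize}
Hence $\phi(M,N)\ge|N\setminus M|$. \qed
\end{proof}

\subsection{An Example}\label{sec:example}

We illustrate the rounding on a small variant of the instance from~\cite{HK21} that appears
in~\cite[Fig.~2]{FK22}. The preference lists are
\[
a_0\colon b_1,\qquad a_1,a_2\colon b_1\succ b_2,\qquad
b_1\colon a_1\succ a_0\succ a_2,\qquad b_2\colon a_1\succ a_2 .
\]
Let $x$ be $\frac12$ on the four edges $(a_i,b_j)$ with $i,j\in\{1,2\}$, and let it leave $a_0$
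unmatched. Setting $\alpha_{b_1}=1$, $\alpha_{a_2}=-1$ and $\alpha_u=0$ elsewhere gives a
witness. The table shows the cells of positive length, each labeled by the partner it stands
for.
\[
\renewcommand{\arraystretch}{1.2}\setlength{\arraycolsep}{8pt}
\begin{array}{c|c|c|c|c}
 & [-1,-\frac12] & [-\frac12,0] & [0,\frac12] & [\frac12,1]\\ \hline
X_{a_0} &     & \multicolumn{2}{c|}{\text{unmatched}} & \\
X_{a_1} &     & b_2 & b_1 &     \\
X_{a_2} &     &     & b_2 & b_1 \\ \hline
X_{b_1} & a_2 & a_1 &     &     \\
X_{b_2} &     & a_2 & a_1 &
\end{array}
\]
We get $M_t=\{(a_1,b_1),(a_2,b_2)\}$ for $t>0$, and $M_t=\{(a_1,b_2),(a_2,b_1)\}$ for $t<0$.

Now give $(a_2,b_1)$ cost $-1$ and all other edges cost~0. Then $\opt^*\le-\frac12$, so every
matching of cost at most $\opt^*$ contains $(a_2,b_1)$ and leaves $a_0$ unmatched. Replacing
$(a_2,b_1)$ by $(a_0,b_1)$ wins by two votes to one. Thus the factor~2 is best possible for the
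bound $\opt^*$.

\section{Conclusions and Open Problems}

The theorem of Faenza and Kavitha follows from one linear program, one rounding step, and one
count of votes. The factor~2 enters only because an edge has two endpoints. Their question of
whether a smaller unpopularity factor can be achieved efficiently is not settled here. By
Section~\ref{sec:example}, an algorithm with a smaller factor and cost at most $\opt$ cannot be
analyzed by comparing its cost with $\opt^*$.

\begin{thebibliography}{99}

\bibitem{CK18}
\'A.~Cseh and T.~Kavitha.
Popular edges and dominant matchings.
\emph{Mathematical Programming}, 172:209--229, 2018.

\bibitem{FK22}
Y.~Faenza and T.~Kavitha.
Quasi-popular matchings, optimality, and extended formulations.
\emph{Mathematics of Operations Research}, 47(1):427--457, 2022.
Numbering refers to arXiv:1904.05974.

\bibitem{FKPZ19}
Y.~Faenza, T.~Kavitha, V.~Powers, and X.~Zhang.
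Popular matchings and limits to tractability.
In \emph{Proc.\ SODA}, 2019. arXiv:1805.11473.

\bibitem{GS62}
D.~Gale and L.~S.~Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem{Gar75}
P.~G\"ardenfors.
Match making: assignments based on bilateral preferences.
\emph{Behavioral Science}, 20(3):166--173, 1975.

\bibitem{HK21}
C.-C.~Huang and T.~Kavitha.
Popularity, mixed matchings, and self-duality.
\emph{Mathematics of Operations Research}, 46(2):405--427, 2021.
Preliminary version in \emph{Proc.\ SODA}, 2017.

\bibitem{Kav16}
T.~Kavitha.
Popular half-integral matchings.
In \emph{Proc.\ ICALP}, article~22, 2016.

\bibitem{Kav18}
T.~Kavitha.
Max-size popular matchings and extensions.
arXiv:1802.07440, 2018.

\bibitem{Kav22}
T.~Kavitha.
Fairly popular matchings and optimality.
In \emph{Proc.\ STACS}, pages 41:1--41:22, 2022.

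\bibitem{KMN11}
T.~Kavitha, J.~Mestre, and M.~Nasre.
Popular mixed matchings.
\emph{Theoretical Computer Science}, 412:2679--2690, 2011.

\bibitem{McC08}
R.~M.~McCutchen.
The least-unpopularity-factor and least-unpopularity-margin criteria for matching problems with
one-sided preferences.
In \emph{Proc.\ LATIN}, pages 593--604, 2008.

\bibitem{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{TS98}
C.-P.~Teo and J.~Sethuraman.
The geometry of fractional stable matchings and its applications.
\emph{Mathematics of Operations Research}, 23(4):874--891, 1998.

\end{thebibliography}

\end{document}
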